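\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
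\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\tM}{\widetilde{M}}

\title{On the lattices that occur as unit groups of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $G$ a finite $p$-group. We prove that, with finitely many possible exceptions, every $\Z_p[G]$-lattice allowed by the Dirichlet--Herbrand theorem is the $p$-adic unit lattice of a $G$-extension of number fields, with no free summand added. For groups with a normal Sylow $p$-subgroup $P$, we also fix the base field and the fixed field of $P$, assumed not to contain $\mu_p$, and characterize the unit lattices that occur by a local-global principle.
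\end{abstract}

\maketitle

\section{Introduction}

Let $K/k$ be a Galois extension of number fields with group $G$, and let $p$ be an odd prime. We write $\cE_K$ for the $\Z_p[G]$-lattice $\Z_p\otimes(\cO_K^\times/\mu_K)$, $\cE_{K,S}$ for its analogue for $S$-units, and $A_K$ for the Sylow $p$-subgroup of the class group. The Dirichlet--Herbrand theorem says that $(\Q_p\otimes\cE_K)\oplus\Q_p$ is the permutation representation on the infinite places of $K$.

When $p$ divides $|G|$, many lattices span this representation, and the basic question is which of them are unit lattices. Most of the general results are restrictions. Burns \cite{Burns} bounded the non-projective part of $\cE_{K,S}$, for large $S$, in terms of ramification and class groups. Kumon and Lim \cite{KL} did the same for $\cE_K$, and bounded the number of possible structures when $G$ is cyclic of order $p^2$ or $p^3$ (see also \cite{BLM}). Existence results have mainly concerned Minkowski units, for groups that are abelian or have a cyclic Sylow $p$-subgroup (cf. \cite{Burns93,LL}).

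Recently, Kataoka and Ozaki \cite{KO} proved a stable converse to the Dirichlet--Herbrand theorem. If $G$ is a $p$-group and $(\Q_p\otimes M)\oplus\Q_p$ is free over $\Q_p[G]$, then $M\oplus\Z_p[G]^s$ is the unit lattice of an unramified $G$-extension for some $s$. Their base field comes from Ozaki's theorem on class field towers \cite{Ozaki}, so neither this field nor $s$ can be chosen. Our first theorem removes the free summand, at the cost of allowing ramification.

\begin{thmx}\label{A}
Let $G$ be a finite $p$-group, and let $M$ be a $\Z_p[G]$-lattice with
\[
(\Q_p\otimes M)\oplus\Q_p\cong\Q_p[G]^n,\qquad n\geq (p-1)^2/2 .
\]
Then there is a Galois extension of number fields $K/k$ with group $G$ such that $\cE_K\cong M$. The same holds for every finite group $G$ with a normal Sylow $p$-subgroup $P$ such that $G/P$ is the Galois group of a totally real field over $\Q$.
\end{thmx}

The bound on $n$ does not depend on $G$. By the Jordan--Zassenhaus theorem, it excludes only finitely many lattices for each $G$. For $p\geq5$, removing it would prove that imaginary quadratic fields have unbounded $p$-class rank (Remark \ref{small}).

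We obtain Theorem \ref{A} by studying the same question over a fixed base. For the rest of the paper, $F/k$ is a Galois extension of number fields whose group $\Delta$ has order prime to $p$, and \emph{we assume that $\mu_p\not\subset F$}. We fix a non-trivial finite $p$-group $P$ with an action of $\Delta$, and we put $G=P\rtimes\Delta$ and $\Lambda=\Z_p[G]$. The case $F=k$ is that of $p$-groups.

A \emph{$G$-extension} is a Galois extension $K/k$ with group $G$ such that $K^P=F$, compatibly with $\Delta$. A \emph{$G$-algebra} at a prime $v$ of $k$ is a Galois algebra $K_v/k_v$ with group $G$ such that $K_v^P=F_v:=F\otimes_kk_v$. We write $\widehat{K}_v^\times$ and $U(K_v)$ for the pro-$p$ completions of its multiplicative group and its unit group, and $\inv_v:H^2(G,\widehat K_v^\times)\to\Q_p/\Z_p$ for the invariant map. A $\Lambda$-lattice $M$ is a \emph{Herbrand lattice} if
\[
(\Q_p\otimes M)\oplus\Q_p\cong\bigoplus_{v\mid\infty}\Q_p[G/\Delta_v],
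\]
where $\Delta_v\subseteq\Delta$ is a decomposition group. The unit lattice of every $G$-extension is a Herbrand lattice.

For such an $M$, we fix a lattice $\tM\supseteq M$ such that $H^1(P,\tM)=0$ and $\tM/M$ is a lattice with trivial action of $P$. For example, we can embed $M$ in a free module $L$ with torsion-free quotient and take the preimage of $(L/M)^P$.

\begin{thmx}\label{B}
Let $M$ be a Herbrand lattice, and let $G$-algebras $K_v$ be given for $v$ in a finite, possibly empty, set $S_0$ of primes. The following are equivalent.
\begin{itemize}
\item[(i)] There is a $G$-extension $K$ with $\cE_K\cong M$ and $K\otimes_kk_v\cong K_v$ for all $v\in S_0$.
\item[(ii)] There are a finite set $S\supseteq S_0$, $G$-algebras $K_v$ for $v\in S\setminus S_0$, and $\Lambda$-homomorphisms $f_v:\tM\to\widehat K_v^\times$ for $v\in S$, with $f_v(M)\subseteq U(K_v)$, such that
\begin{itemize}
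\item[(a)] the restrictions of the $f_v$ to $\tM^P$ are the localizations of a single $\Delta$-homomorphism $\tM^P\to\cE_{F,S}$ that is injective modulo $p$;
\item[(b)] $\sum_{v\in S}\inv_v\circ f_v$ vanishes on $H^2(G,M)$.
\end{itemize}
\end{itemize}
\end{thmx}

Condition (ii) involves only local fields and the given field $F$, and wild ramification is allowed. For tame extensions there is a much simpler criterion. We put
\[
\Sha(P,M):=\ker\Big(H^1(P,M)\longrightarrow\prod_{g\in P}H^1(\langle g\rangle,M)\Big).
\]
Let $A_F^0\subseteq A_F$ be the subgroup that fixes the maximal unramified $p$-subextension of $F(\mu_{p^\infty})/F$. We have $A_F^0=A_F$ as soon as some $p$-adic prime of $F$ has absolute ramification index prime to $p$.

\begin{thmx}\label{C}
Let $M$ be a Herbrand lattice.
\begin{itemize}
\item[(i)] If $M\cong\cE_K$ for a $G$-extension $K$ with $K/F$ tame, then $\Sha(P,M)$ embeds in $A_F$ as a $\Delta$-module.
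\item[(ii)] If $\Sha(P,M)$ embeds in $A_F^0$ as a $\Delta$-module, then $M\cong\cE_K$ for infinitely many $G$-extensions $K$ with $K/F$ tame.
\end{itemize}
\end{thmx}

Thus, when $A_F^0=A_F$, the unit lattices of tame extensions depend on $F/k$ only through its infinite places and the module $A_F$. We also obtain local Minkowski units in the sense of \cite{LL}, where extensions possessing them are constructed for cyclic $P$ under a class number hypothesis.

\begin{corx}\label{D}
Suppose that all $n$ infinite places of $k$ split completely in $F$. Then infinitely many $G$-extensions satisfy $\cE_K\cong\Z_p[G]/(\tr_G)\oplus\Z_p[G]^{n-1}$.
\end{corx}

In Section \ref{s2}, we express $\cE_K$ as the kernel of a matrix whose entries are Fox derivatives of the Frobenius elements at the ramified primes. This is an arithmetic Alexander matrix (cf. \cite{Morishita}), and it plays the role that the Ritter--Weiss sequence plays in \cite{KO}.

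In Section \ref{s3}, we prescribe these Frobenius elements. The Chebotarev theorem controls them only modulo commutators in which a prime is repeated, as in Milnor's theory of link homotopy \cite{Milnor}. We pass this barrier by selecting the primes from a large grid. This idea is due to Smith \cite{Smith}, and Demeio \cite{Demeio} has used a related principle for the Grunwald problem.

The diagonal entries of the matrix still escape our control. In Section \ref{s4}, we choose the other entries so that the kernel does not depend on them, and we deduce the theorems. The hypothesis $\mu_p\not\subset F$ is used in an essential way in Lemma \ref{oneprime}, and we prove nothing for $p=2$.

\vskip 10pt
\noindent\textbf{Notation}
\vskip 3pt
Primes are finite primes of $k$ unless stated otherwise, and $\Nm q$ is the absolute norm of $q$. We write $\tr_J$ for the sum of the elements of a finite group $J$, $\tr_g$ for $\tr_{\langle g\rangle}$, and $I$ for the kernel of $\Lambda\to\Z_p[\Delta]$. For a lattice $L$, we write $[L]$ for its character and $L_\infty$ for $L\otimes\Q_p/\Z_p$, so that $\Hom(L,L')=\Hom(L_\infty,L'_\infty)$. If $L$ is a projective $\Lambda$-lattice, then $L_\infty$ is injective and $\mathrm{Ext}^1_\Lambda(L',L)=0$ for every lattice $L'$. In that case $L\cong\Lambda\otimes_{\Z_p[\Delta]}L_P$, and we identify $L_P$ with $L^P$ by $\tr_P$.

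\section{Unit lattices and presentations of Galois groups}\label{s2}

In this section, we will compute $\cE_K$ from a presentation of a Galois group with restricted ramification.

\subsection{Koch presentations}

A \emph{$\Delta$-group} is a profinite group $\Gamma$ with a homomorphism to $\Delta$ whose kernel $\Gamma^0$ is a finitely generated pro-$p$ group. Homomorphisms of $\Delta$-groups are taken over $\Delta$. We call $\Gamma$ \emph{free} if $\Gamma^0$ is a free pro-$p$ group. Then $\mathrm{cd}_p\Gamma\leq1$, so homomorphisms from $\Gamma$ lift along surjections with pro-$p$ kernel.

A \emph{minimal presentation} of $\Gamma$ is a surjection $\cF\to\Gamma$ with $\cF$ free and with kernel inside the Frattini subgroup of $\cF^0$. One always exists. Indeed, inside any free cover, a minimal closed subgroup that maps onto $\Gamma$ has this property, by the theorems of Maschke and Schur--Zassenhaus.

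For a finite set $S$ of primes, let $F_S$ be the maximal pro-$p$ extension of $F$ unramified outside $S$, and put $\Gamma_S=\Gal(F_S/k)$. For a prime $v$, let $\Gamma_v$ be the Galois group over $k_v$ of the maximal pro-$p$ extension of a completion of $F$ above $v$. We take a minimal presentation $\cF_v\to\Gamma_v$, with kernel $\cR_v$.

Let $V_F\subseteq F^\times/p$ be the group of classes whose divisor is divisible by $p$. We call $S$ \emph{large} if $V_F\to\bigoplus_{v\in S}F_v^\times/p$ is injective. We call a prime \emph{auxiliary} if it does not divide $p$ and splits completely in $F(\mu_p)$.

If $L$ is $F$ or a $G$-extension, then $\mu_p\not\subset L$, so $L^\times/p$ injects into $L(\mu_{p^m})^\times/p$. By the Chebotarev theorem, every finite subgroup of $L^\times/p$ is therefore detected at finitely many primes that split completely in $L(\mu_{p^m})$. In particular, any finite set becomes large after adding suitable auxiliary primes.

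\begin{proposition}[{cf. \cite[Ch. 6, 11]{Koch}, \cite[\S10.7]{NSW}}]\label{koch}
Let $\Sigma$ be a large set of primes.
\begin{itemize}
\item[(i)] There are exact sequences of $\Delta$-modules $0\to\cE_F/p\to V_F\to A_F[p]\to0$ and
\[
0\to V_F\to\bigoplus_{v\in\Sigma}U(F_v)/p\to(\Gamma^0_\Sigma)^{\ab}/p\to A_F/p\to0 .
\]
\item[(ii)] Let $\cF\to\Gamma_\Sigma$ be a minimal presentation, and let $\ell_v:\cF_v\to\cF$ lift $\Gamma_v\to\Gamma_\Sigma$ for $v\in\Sigma$. Then the kernel of $\cF\to\Gamma_\Sigma$ is normally generated by the groups $\ell_v(\cR_v)$.
\end{itemize}
\end{proposition}

Claim (ii) is the dual form of Koch's theorem that $H^2(\Gamma^0_\Sigma,\Z/p)$ injects into the sum of its local analogues when $\Sigma$ is large.

We now fix a large set $S$, a minimal presentation $\cF_S\to\Gamma_S$, and lifts $\iota_v:\cF_v\to\cF_S$ for $v\in S$. We put $X=(\cF_S^0)^{\ab}$, and we let $X^0$ be the kernel of $X\to\Gal(F_S\cap F(\mu_{p^\infty})/F)$. For a finite set $T$, let $\cF(T)$ be the free $\Delta$-group obtained from $\cF_S$ by freely adjoining elements $\tau_i\in\cF(T)^0$ for $i\in T$.

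For an auxiliary prime $q$, we take $\cF_q$ to be the free pro-$p$ group on $\tau$ and $\sigma$, which map to a generator of inertia and a Frobenius element. The only relation is $\sigma\tau\sigma^{-1}=\tau^{\Nm q}$.

\begin{definition}
A \emph{Koch presentation} on $T$ consists of distinct auxiliary primes $q_i\notin S$ for $i\in T$, a surjection $\cF(T)\to\Gamma_\Sigma$ where $\Sigma=S\cup\{q_i\}$, and lifts $\ell_v:\cF_v\to\cF(T)$ of the maps $\Gamma_v\to\Gamma_\Sigma$ for $v\in\Sigma$, such that $\ell_{q_i}(\tau)=\tau_i$. Any choice of decomposition groups is allowed. We put $\ell_i=\ell_{q_i}(\sigma)$.
\end{definition}

By Proposition \ref{koch}(i), each $q_i$ raises the generator rank by $|\Delta|$, so a Koch presentation is minimal. Setting some of the $\tau_i$ equal to $1$ gives a Koch presentation for the remaining primes. Conversely, a Koch presentation lifts to one for any larger family of auxiliary primes. To see this, lift it to a map $\cF(T')\to\Gamma_{\Sigma'}$ that sends each $\tau_i$ to a generator of inertia. Then $\cF(T')$ surjects onto $\Gamma_{\Sigma'}\times_{\Gamma_\Sigma}\cF(T)$, so the $\ell_v$ lift as well.

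\subsection{Models}

Let $\cF$ be a free $\Delta$-group with a homomorphism $\rho:\cF\to G$. Let $d:\cF\to\cD$ be the universal continuous crossed homomorphism to a profinite $\Lambda$-module. Then $\cD$ is a projective $\Lambda$-lattice, and the formula $\partial(d\xi)=\rho(\xi)-1$ gives an exact sequence
\begin{equation}\label{fox}
0\longrightarrow\cW\longrightarrow\cD\xrightarrow{\ \partial\ }\Lambda\longrightarrow\Z_p[G/\rho(\cF)]\longrightarrow0 ,
\end{equation}
in which $\cW$ is induced from $(\ker\rho)^{\ab}$ (cf. \cite[\S5.6]{NSW}).

A $G$-algebra $K_v$ is given by a homomorphism $\rho_v:\Gamma_v\to G$, whose image we call $G_v$. We write $\cD_v$ and $\cW_v$ for the modules attached to $\cF_v\to G$. Local reciprocity gives a surjection $\cW_v\to\widehat K_v^\times$, whose kernel $\cP_v$ is generated by $d\cR_v$. Let $\cU_v\subseteq\cW_v$ be the preimage of $U(K_v)$.

The same construction with $\Delta$ in place of $G$ gives surjections $X_v\to\widehat F_v^\times$. We write $\cU_F\subseteq\bigoplus_{v\in S}X_v$ for the preimage of the units, and $\alpha_F:\bigoplus_{v\in S}X_v\to X$ for the map induced by the $\iota_v$.

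\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] The module $\cP_v$ is projective.
\item[(ii)] Up to a universal sign, $|G|\cdot\inv_v$ is the composite
\[
H^2(G,\widehat K_v^\times)\cong H^2(G,\cW_v)\cong\hat H^0(G,\Z_p[G/G_v])\longrightarrow\hat H^0(G,\Z_p)=\Z_p/|G| .
\]
\item[(iii)] We have $\cW_v^P=X_v$, compatibly with the inclusion $\widehat F_v^\times\subseteq\widehat K_v^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $\cF_v\to G_v$. Under \eqref{fox}, the class of the extension $\cF_v/[R,R]$ corresponds to $\pm1\in\hat H^0(G_v,\Z_p)$. By the Shafarevich--Weil theorem, it maps to the local fundamental class. Tate's theorem then shows that $\cW_v\to\widehat K_v^\times$ is an isomorphism on the Tate cohomology of every subgroup. This proves (i) and (ii).

The equality in (iii) follows by taking $P$-invariants of $\partial$. The compatibility holds because the trace of $d\xi$ is $d$ of the transfer of $\xi$.
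\end{proof}

Suppose now that we are given $G$-algebras $K_v$ for $v\in S$, a finite set $T$, and generators $(g_i)_{i\in T}$ of $P$. Let $\rho:\cF(T)\to G$ send $\tau_i$ to $g_i$ and restrict to the projection $\cF_S\to\Delta\subseteq G$. From now on, $\cD$ and $\cW$ denote the modules attached to this surjection.

We have $\cD=\cD_S\oplus\bigoplus_i\Lambda\,d\tau_i$, where $\cD_S$ is induced from the module attached to $\cF_S\to\Delta$. That module contains $X$, and we fix a $\Delta$-stable complement to $X$ in it. This gives decompositions
\[
\cD=\cX\oplus\cD',\qquad\cW=\cX\oplus\cW',\qquad\cX=\Lambda\otimes_{\Z_p[\Delta]}X .
\]
We write $w\mapsto\overline w$ for the projection $\cD\to\cX\to\cX_P=X$. Let $\bar\iota:\bigoplus_{v\in S}\cD_v\to X$ be the $\Lambda$-homomorphism $d\xi\mapsto\overline{d\iota_v(\xi)}$. It induces $\alpha_F$ on $X_v\subseteq(\cD_v)_P$. Finally, with symbols $e_i$ satisfying $\partial e_i=0$, we define lattices
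\[
\cL=\bigoplus_{v\in S}\cD_v\oplus\bigoplus_{i\in T}\Lambda e_i,\qquad
\cU=\bigoplus_{v\in S}\cU_v\oplus\bigoplus_{i\in T}\Lambda(g_i-1)e_i,\qquad
\cV=\cW\Big/\bigoplus_{i\in T}\Lambda\,\tr_{g_i}d\tau_i .
\]

\begin{definition}
A \emph{model} is a $\Lambda$-homomorphism $a:\cL\to\cD$ with $\partial a=\partial$. Its \emph{kernel} and \emph{cokernel} are those of the induced map $\alpha:\cU\to\cV$. A Koch presentation \emph{carries} the model $a$ if, for all $v\in S$, $\xi\in\cF_v$ and $i\in T$,
\[
\rho\ell_v(\xi)=\rho_v(\xi),\quad a(d\xi)=d\ell_v(\xi),\quad\rho(\ell_i)=1,\quad a(e_i)=d\ell_i,\quad\Nm q_i\equiv1\bmod|P| .
\]
\end{definition}

\begin{lemma}\label{euler}
The difference $[\cU]-[\cV]$ is the character of a Herbrand lattice.
\end{lemma}

\begin{proof}
The valuation identifies $\cW_v/\cU_v$ with $\Z_p[G/G_v]$. Also $[\Lambda(g-1)]+[\Lambda\tr_g]=[\Lambda]$. Hence \eqref{fox} gives
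\[
[\cU]-[\cV]+1=\sum_{v\in S}\big([\cD_v]-[\Lambda]\big)-[\cD_S]+[\Lambda].
\]
All modules on the right are projective. So this character is induced from its analogue for $P=1$, which is $[\cU_F]-[X]+1$. By minimality, $\cU_F/p=\bigoplus_vU(F_v)/p$ and $X/p=(\Gamma_S^0)^{\ab}/p$. Since $p\nmid|\Delta|$, Proposition \ref{koch}(i) gives $[\cU_F]-[X]=[\cE_F]$. We conclude by the Dirichlet--Herbrand theorem for $F/k$.
\end{proof}

\begin{proposition}\label{kernel}
Suppose that a Koch presentation carries the model $a$. Then $\rho$ defines a $G$-extension $K\subseteq F_\Sigma$ with completions $K_v$ at $v\in S$. The kernel of the model is isomorphic to $\cE_K$, and its cokernel is $A_K$.
\end{proposition}

\begin{proof}
The map $\rho$ kills all local relations, so it factors through $\Gamma_\Sigma$ by Proposition \ref{koch}(ii). By the same proposition, $\Gal(F_\Sigma/K)^{\ab}$ is the quotient of $\cW$ by the images of the $\cP_v$ for $v\in\Sigma$.

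At $q_i$ we have $\cU_{q_i}=\Lambda\tr_{g_i}d\tau\oplus\Lambda(g_i-1)d\sigma$. Therefore $\alpha$ has the same kernel and cokernel as $\bigoplus_{v\in\Sigma}\cU_v\to\cW$. Class field theory gives the exact sequence
\[
\cE_K\longrightarrow\bigoplus_{v\in\Sigma}U(K_v)\longrightarrow\Gal(F_\Sigma/K)^{\ab}\longrightarrow A_K\longrightarrow0 .
\]
So the cokernel is $A_K$, and $\ker\alpha$ and $\cE_K$ have the same image in $\bigoplus_{v\in\Sigma}U(K_v)$. By Lemma \ref{euler}, they also have the same rank.

Put $p^m=p|P|$. Choose primes $q\notin\Sigma$ that split completely in $K(\mu_{p^m})$ and such that $\cE_K/p^m$ injects into $\bigoplus_qU(K_q)/p^m$. Lift the Koch presentation so as to include them, with $g_q=1$. This changes neither $K$ nor $\alpha$. Comparing images at the new primes, we get a surjection $(\ker\alpha)/p^m\to\cE_K/p^m$. It is an isomorphism because the ranks agree. Maranda's theorem \cite[(30.14)]{CR} now gives $\ker\alpha\cong\cE_K$.
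\end{proof}

The proof also applies with $P=1$ and $T=\emptyset$, and gives an exact sequence
\begin{equation}\label{base}
0\longrightarrow\cE_F\longrightarrow\cU_F\xrightarrow{\ \alpha_F\ }X\longrightarrow A_F\longrightarrow0 .
\end{equation}

\section{Prescribing the Frobenius elements of ramified primes}\label{s3}

In this section, we will construct Koch presentations with prescribed image in a finite group. Let $\varphi:\cF(T)\to\cG$ be a surjection onto a finite $\Delta$-group. Let $N$ be the normal closure of the $\varphi(\tau_i)$, and let $N=N_1\supseteq N_2\supseteq\cdots$ be its lower central series.

A \emph{letter of index $i$} is a conjugate of $\tau_i$ by an element of $\cF_S$. The letters generate the normal closure of the $\tau_i$. Hence $N_j/N_{j+1}$ is generated by the commutators $[t_1,[t_2,\dots,t_j]]$ of $j$ letters. Let $C_j\subseteq N_j/N_{j+1}$ be generated by those in which the $j$ indices are distinct. Let $C_{j,i}$ be generated by those in which the indices are distinct and different from $i$.

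\begin{theorem}\label{words}
Let $\Theta$ be a subgroup of $N^T$. Suppose that for every $j\geq1$,
\begin{equation}\label{hyp}
C_j=N_j/N_{j+1}\qquad\text{and}\qquad\Theta\cap N_j^T\longrightarrow\prod_{i\in T}C_j/C_{j,i}\ \text{ is surjective.}
\end{equation}
For $v\in S$, let $\varphi_v:\cF_v\to\cG$ be a homomorphism congruent to $\varphi\iota_v$ modulo $N$. For $i\in T$, let $\lambda_i\in N\varphi(h_i)$, where $h_i\in\cF_S^0$ has class in $X^0$. Then there is a Koch presentation on $T$ such that
\[
\varphi\ell_v=\varphi_v\quad(v\in S),\qquad(\varphi(\ell_i))_{i\in T}\in\Theta\cdot(\lambda_i)_{i\in T}.
\]
The primes $q_i$ can be taken outside any given finite set, with $\Nm q_i\equiv1$ modulo any given power of $p$.
\end{theorem}

\subsection{A consequence of the Chebotarev theorem}

The next lemma is a form of the classical method of auxiliary primes (cf. \cite{Neukirch}).

\begin{lemma}\label{oneprime}
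Let $\cQ$ be a finite $\Delta$-group such that the exponent of $\cQ^0$ divides $p^m$, where $m\geq1$. Let $t\in\cQ^0$ have abelian normal closure $A$. Let $\theta:\Gamma_\Sigma\to\cQ/A$ be a surjection, with local lifts $\theta_v:\Gamma_v\to\cQ$ for $v\in\Sigma$. Let $h\in\cQ/A$ fix $t$ and lie in the image of the absolute Galois group $G_{F(\mu_{p^m})}$.

Then, for infinitely many auxiliary primes $q$ with $\Nm q\equiv1\bmod p^m$, the map $\theta$ lifts to a surjection $\Gamma_{\Sigma\cup\{q\}}\to\cQ$ with the following properties for suitable decomposition groups. It restricts to $\theta_v$ for $v\in\Sigma$. At $q$, it sends a generator of inertia to $t$ and a Frobenius element to a lift of $h$.
\end{lemma}

\begin{proof}
Let $L$ be the field cut out by $\theta$, and put $L'=L(\mu_{p^m})$ and $A^*=\Hom(A,\mu_{p^m})$. As $L/F$ is a $p$-extension, $\mu_p\not\subset L$. So the prime-to-$p$ part of $\Gal(L'/L)$ is a normal subgroup of $\Gal(L'/k)$ with no non-zero fixed point in $A^*$. Hence $H^1(L'/k,A^*)=0$. It follows that $\Sha^1(k,A^*)=0$, and by Poitou--Tate duality that $\Sha^2(k,A)=0$.

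At each place $v\notin\Sigma$, the map $\theta$ has a local lift $\theta_v$ that is unramified over $F$, because the relevant local Galois group is free. So the obstruction to lifting $\theta$ is everywhere locally trivial, and there is a lift $\theta':G_k\to\cQ$. Let $\Sigma'$ be a finite set containing $\Sigma$, the places above $p\infty$, and the primes at which $\theta'$ ramifies. For $v\in\Sigma'$, let $c_v\in H^1(k_v,A)$ be the difference between $\theta_v$ and $\theta'$. Let $H\subseteq H^1(k,A^*)$ be the finite group of classes unramified outside $\Sigma'$.

Choose $\gamma\in G_{F(\mu_{p^m})}$ with image $h$. Since $\gamma$ fixes $t$ and $\mu_{p^m}$, the formula $\chi_\gamma(\beta)=\beta(\gamma)(t)$ defines a character $H\to\mu_{p^m}$. For $u\in G_{L'}$ we have $\chi_{u\gamma}=\chi_u\chi_\gamma$.

We claim that the $\chi_u$ exhaust the characters of $H$. If they all kill $\beta$, then the $G_k$-stable subgroup $\beta(G_{L'})$ of $A^*$ kills $t$, and so it kills $A$. Then $\beta\in H^1(L'/k,A^*)=0$. This proves the claim. After identifying $\mu_{p^m}$ with $p^{-m}\Z/\Z$, we can therefore choose $\gamma$ so that $\chi_\gamma(\beta)=\sum_{v\in\Sigma'}\langle c_v,\beta\rangle_v$, the sum of the local Tate pairings.

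Take $q\notin\Sigma'$ with Frobenius element $\gamma$ in the finite extension of $L'$ cut out by $H$. Any generator of tame inertia at $q$ is sent to $t$ by some class $c_q\in H^1(k_q,A)$, because $\gamma$ fixes $t$ and $\Nm q\equiv1\bmod p^m$. For a suitable generator, $\langle c_q,\beta\rangle_q=-\chi_\gamma(\beta)$ for all $\beta\in H$.

By the Poitou--Tate sequence, there is then a class in $H^1(k,A)$, unramified outside $\Sigma'\cup\{q\}$, that equals $c_v$ for $v\in\Sigma'$ and agrees with $c_q$ on inertia. Twisting $\theta'$ by it gives a lift, which is surjective because its image contains $t$. Its restrictions at $\Sigma$ are $A$-conjugate to the $\theta_v$, and they become equal to them after changing the decomposition groups.
\end{proof}

For a finite set $Y$, let $\cN_y\subseteq\cF(Y)$ be the normal closure of $\tau_y$. Let $\cH$ be the product of the commutator subgroups $[\cN_y,\cN_y]$ for $y\in Y$.

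\begin{proposition}\label{homotopy}
Let $\cO$ be an open normal subgroup of $\cF(Y)$ contained in the Frattini subgroup of $\cF(Y)^0$. Let $\ell'_v:\cF_v\to\cF(Y)$ and $\ell'_y\in\cF(Y)^0$ be given for $v\in S$ and $y\in Y$. Suppose that, when all the $\tau_y$ are set equal to $1$, each $\ell'_v$ becomes $\iota_v$ and each $\ell'_y$ has class in $X^0$. Then there is a Koch presentation on $Y$ with
\[
\ell_v\equiv\ell'_v\bmod\cH\cO,\qquad\ell_y\equiv\ell'_y\bmod\cN_y\cH\cO .
\]
Its primes can be taken outside any finite set, with $\Nm q_y\equiv1\bmod p^m$ for any given $m$.
\end{proposition}

\begin{proof}
We may assume that the exponent of $\cF(Y)^0/\cO$ divides $p^m$. Let $\cQ$ be the quotient of $\cF(Y)/\cH\cO$ by the relations $\ell'_v(\cR_v)$ and $[\tau_y,\ell'_y]$. Number the elements of $Y$ from $1$, and let $\cQ_y$ be the quotient of $\cQ$ by the $\tau_{y'}$ with $y'>y$. By Proposition \ref{koch}(ii), $\cQ_0$ is a quotient of $\Gamma_S$.

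We apply Lemma \ref{oneprime} to each map $\cQ_y\to\cQ_{y-1}$ in turn, with $t=\tau_y$ and $h=\ell'_y$. The condition on $h$ holds in $\cQ_0$ by hypothesis. It then holds in $\cQ_{y-1}$, since the kernel of $\cQ_{y-1}\to\cQ_0$ is generated by inertia groups away from $p$. At $v\in S$ we use the local lift $\ell'_v$. At an earlier prime $q_{y'}$, the local map has the form $\tau\mapsto\tau_{y'}$, $\sigma\mapsto\ell'_{y'}\nu$ with $\nu\in\cN_{y'}$. The same formula defines a lift, because $\tau_{y'}$ commutes with $\ell'_{y'}$ and $\nu$ in $\cQ$.

We end with a surjection $\Gamma_\Sigma\to\cQ$, where $\Sigma=S\cup\{q_y\}$. Lift $\cF(Y)\to\cQ$ to a map $\pi:\cF(Y)\to\Gamma_\Sigma$ that sends each $\tau_y$ to the chosen generator of inertia. The groups $\cF(Y)^0$, $\Gamma^0_\Sigma$ and $\cQ^0$ have the same generator rank, so $\pi$ is surjective.

Put $\Gamma=\Gamma_\Sigma/\pi(\cH\cO)$, and let $\cK$ be the kernel of $\Gamma\to\cQ$. It is normally generated by the images of $\ell'_v(\cR_v)$ and $[\tau_y,\ell'_y]$. We show that these vanish modulo $\cK^p[\cK,\Gamma^0]$. In that quotient, $\pi\ell'_v$ and the true local map differ on $\cF_v^0$ by a homomorphism to a central group of exponent $p$. So they agree on the Frattini subgroup, which contains $\cR_v$. Likewise, $\pi(\ell'_y)$ is the product of a Frobenius element at $q_y$, an element of $\pi(\cN_y)$ and a central element, all of which commute with $\pi(\tau_y)$.

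Hence $\cK=\cK^p[\cK,\Gamma^0]$, and so $\cK=1$. This means that $\cF(Y)$ surjects onto $\Gamma_\Sigma\times_{\cQ}(\cF(Y)/\cH\cO)$. Lifting along this surjection gives the required $\ell_v$ and $\ell_y$.
\end{proof}

\subsection{Two combinatorial lemmas}

The first lemma shows that the ambiguity in Proposition \ref{homotopy} depends on few primes at a time. For $u\in\cF(T)$ and $J\subseteq T$, let $u_J$ be the result of setting $\tau_l=1$ for all $l\notin J$.

\begin{lemma}\label{few}
\begin{itemize}
\item[(i)] For $u\in\cH$, the class of $\varphi(u)$ modulo $N_{j+1}$ is determined by the $\varphi(u_J)$ with $|J|<j$.
\item[(ii)] For $u\in\cN_i\cH$, it is determined by the $\varphi(u_J)$ with $i\in J$ and $|J|\leq j$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the finite quotient of $\cF(T)$ by the common kernel of the maps $u\mapsto\varphi(u_J)$. The endomorphisms $u\mapsto u_J$ descend to it. For (i), it suffices to show that $\varphi(u)\in N_{j+1}$ when $u_J=1$ for all $|J|<j$.

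Call an iterated commutator of letters \emph{bad} if some index occurs twice in it. Let $B_m$ be generated by the bad commutators of weight at least $m$. The $B_m$ are normal and stable under $u\mapsto u_J$, and each $B_m/B_{m+1}$ is abelian. The group $\cN_l$ is generated by the commutators in which $l$ occurs, and any two of these commute modulo $B_1$. So $\cH\subseteq B_1$.

Suppose that $u\in B_m$ with $m\leq j$. In $B_m/B_{m+1}$ we can write $u=\sum_{|J|<m}b^J$, where $b^J$ is a combination of commutators whose set of indices is exactly $J$. Then $0=u_J=\sum_{J'\subseteq J}b^{J'}$ for all $|J|<m$. By induction on $|J|$, every $b^J$ vanishes, so $u\in B_{m+1}$. Hence $u\in B_{j+1}$, which proves (i).

For (ii), we also call a commutator bad if $i$ occurs in it. A bad commutator of weight $m$ has fewer than $m$ indices other than $i$. The same argument applies, with $i$ adjoined to every set of indices.
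\end{proof}

The second lemma is in the spirit of Smith's combinatorial results \cite{Smith}. Let $(Y_i)_{i\in T}$ be disjoint sets of size $\nu$, and put $Y_J=\prod_{i\in J}Y_i$. We regard functions on $Y_J$ as functions on $Y_T$.

\begin{lemma}\label{grid}
Let $E$ and $E_J$, for $\emptyset\neq J\subseteq T$, be non-empty finite sets. If $\nu$ is large enough, there are functions $m_J:Y_J\to E_J$ with the following property. For all functions $\eta_J:Y_J\to E$, $J\subseteq T$, and all functions $\Phi_J$ with values in $E_J$, some $x\in Y_T$ satisfies
\[
m_J(x)=\Phi_J\big((\eta_{J'}(x))_{|J'|<|J|}\big)\qquad\text{for all }J\neq\emptyset .
\]
\end{lemma}

\begin{proof}
Call $C\subseteq Y_J$ a \emph{cylinder intersection} if $C=\bigcap_{i\in J}C^{(i)}$, where membership in $C^{(i)}$ does not depend on $x_i$. There are at most $2^{|J|\nu^{|J|-1}}$ such sets. Fix $\varepsilon>0$ and choose $m_J$ uniformly at random. For given $C$ and $e\in E_J$, Hoeffding's inequality shows that
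\[
|C\cap m_J^{-1}(e)|\geq|C|/|E_J|-\varepsilon\nu^{|J|}
\]
fails with probability at most $\exp(-2\varepsilon^2\nu^{|J|})$. For large $\nu$, we can therefore choose $m_J$ so that it holds for all $C$ and $e$.

List the sets $J$ in order of increasing size. Suppose that the equations preceding $J$ hold on a subset of $Y_T$ of density $\delta$. Fix the coordinates outside $J$, and partition $Y_J$ according to the values of all $\eta_{J'}$ and $m_{J'}$ with $|J'|\leq|J|$ and $J'\neq J$. Each such $J'$ omits an element of $J$, so each part is a cylinder intersection. The number of parts is at most a constant $c$ that depends only on $T$, $E$ and the $E_{J'}$.

On each part, $\Phi_J$ is constant, and each preceding equation holds everywhere or nowhere. So the equations up to and including $J$ hold with density at least $\delta/|E_J|-c\varepsilon$. If $\varepsilon$ is small enough, the final density is positive.
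\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{words}}]
We first replace the homomorphisms $\ell_v$ by finitely many words. Choose a finite generating set $\Xi_v$ of $\cF_v$, and put $\Xi=\coprod_{v\in S}\Xi_v$. For $\xi\in\Xi_v$, put $h_\xi=\iota_v(\xi)$ and $\lambda_\xi=\varphi_v(\xi)$. Let $\widetilde\cF_v$ be the $\Delta$-group whose homomorphisms to any $\Delta$-group $\Gamma$ are the maps $\Xi_v\to\Gamma$ over $\Delta$. The surjection $\widetilde\cF_v\to\cF_v$ has a section $s_v$, since $\cF_v$ is free.

Consider the pairs $\omega=(r,c)$ in which $r\in\Xi\sqcup T$ and $c=[t_1,[t_2,\dots,t_j]]$ is a commutator of $j\geq1$ letters, with distinct indices different from $r$. We use only letters obtained by conjugating with fixed representatives of $\varphi(\cF_S)$, so there are finitely many pairs. The \emph{support} of $\omega$ is the set of indices of $c$, together with $r$ if $r\in T$.

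Let $E_J$ be the set of maps from the pairs with support $J$ to $\{1,\dots,|N|\}$. Let $E$ be a finite set large enough to encode an element of any $E_J$ together with $|\Xi|+|T|$ elements of $\cG$. Lemma \ref{grid} provides sets $Y_i$ and functions $m_J=(m_\omega)$. Put $Y=\coprod_iY_i$.

For $\omega=(r,c)$ with support $J$ and $x\in Y_J$, let $c(x)\in\cF(Y)$ be obtained from $c$ by replacing each $\tau_l$ with $\tau_{x_l}$. For $\xi\in\Xi$ and $y\in Y_i$, define
\[
\ell'_\xi=\Big(\prod_{\omega=(\xi,c)}\ \prod_{x}c(x)^{m_\omega(x)}\Big)h_\xi,\qquad
\ell'_y=\Big(\prod_{\omega=(i,c)}\ \prod_{x:\,x_i=y}c(x)^{m_\omega(x)}\Big)h_i ,
\]
with the $\omega$ taken in a fixed order. For $J\subseteq T$ and $x\in Y_J$, let $\pi_x:\cF(Y)\to\cF(T)$ fix $\cF_S$, send $\tau_{x_l}$ to $\tau_l$ for $l\in J$, and kill the other $\tau_y$. Choose $\cO$ as in Proposition \ref{homotopy}, inside the kernels of all the maps $\varphi\pi_x$.

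The $\ell'_\xi$ define homomorphisms $\tilde\ell'_v:\widetilde\cF_v\to\cF(Y)$. We apply Proposition \ref{homotopy} to the maps $\tilde\ell'_vs_v$ and the words $\ell'_y$, and obtain a Koch presentation on $Y$.

There is a homomorphism $\tilde\ell_v\equiv\tilde\ell'_v\bmod\cH\cO$ with $\tilde\ell_vs_v=\ell_v$. To construct it, filter $\cH\cO$ by open normal subgroups of $\cF(Y)$ such that $\cF(Y)^0$ acts trivially on the successive quotients. At each step, the discrepancy is a cocycle on $\cF_v$ with values in a $\Delta$-module. We correct by its pullback to $\widetilde\cF_v$, lift by freeness, and pass to the limit. Put $\ell_\xi=\tilde\ell_v(\xi)$. Modulo $\cO$, we can write
\[
\ell_\xi\equiv u_\xi\ell'_\xi,\qquad\ell_y\equiv u_y\ell'_y,\qquad\text{with }u_\xi\in\cH,\ u_y\in\cN_y\cH .
\]

Every $x\in Y_T$ gives a Koch presentation on $T$ by applying $\pi_x$. Put $w_\xi=\varphi\pi_x(\ell_\xi)$ and $w_i=\varphi\pi_x(\ell_{x_i})$. It remains to find $x$ such that $w_\xi=\lambda_\xi$ for all $\xi$ and $(w_i)\in\Theta\cdot(\lambda_i)$. For $x\in Y_J$, let $\eta_J(x)$ record $m_J(x)$, all the $\varphi\pi_x(u_\xi)$, and the $\varphi\pi_x(u_{x_i})$ with $i\in J$. Commutators of weight $j$ are central in $N/N_{j+1}$. Hence Lemma \ref{few} gives, for $x\in Y_T$,
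\[
w_r\equiv c_rw'_r\bmod N_{j+1},\qquad c_r=\prod_{\omega=(r,c),\ c\text{ of weight }j}\varphi(c)^{m_\omega(x)},
\]
with the following dependence on $x$.
\begin{itemize}
\item The element $w'_\xi$ is a function of the $\eta_J(x)$ with $|J|<j$. The exponents in $c_\xi$ are components of the $m_J(x)$ with $|J|=j$, and suitable exponents give any value in $C_j$.
\item The element $w'_i$ is a function of the $\eta_J(x)$ with $|J|\leq j$. The exponents in $c_i$ are components of the $m_J(x)$ with $|J|=j+1$, and suitable exponents give any value in $C_{j,i}$.
\end{itemize}

We have $w_r\equiv\lambda_r\bmod N_1$ for all $r$. If $w_\xi\equiv\lambda_\xi\bmod N_j$, then the first part of \eqref{hyp} lets us specify exponents in $c_\xi$, as functions of the $\eta_J(x)$ with $|J|<j$, that force $w_\xi\equiv\lambda_\xi\bmod N_{j+1}$.

Similarly, suppose that $(w_i)\equiv\vartheta\cdot(\lambda_i)\bmod N_j^T$, where $\vartheta\in\Theta$ depends only on the $\eta_J(x)$ with $|J|\leq j$. By the second part of \eqref{hyp}, we can specify $\vartheta'\in\Theta\cap N_j^T$ and exponents in the $c_i$, as functions of the same data, that force $(w_i)\equiv\vartheta'\vartheta\cdot(\lambda_i)\bmod N_{j+1}^T$.

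Each exponent is specified exactly once, in terms of the $\eta_{J'}(x)$ with $J'$ smaller in size than its support. These rules, extended arbitrarily where their hypotheses fail, define functions $\Phi_J$. Lemma \ref{grid} gives a point $x$ that obeys all of them. Since $N$ is nilpotent, this point has the required properties.
\end{proof}

\section{The construction of extensions with a prescribed unit lattice}\label{s4}

\subsection{The realization of models}

From now on, we assume that the $g_i$ are non-trivial and that every non-trivial element of $P$ occurs among them. We call $g_i$ the \emph{type} of $i$. A model $a$ is \emph{admissible} if $\overline{a(w)}=\bar\iota(w)$ for all $w\in\bigoplus_v\cD_v$ and $\overline{a(e_i)}\in X^0$ for all $i$.

\begin{theorem}\label{realize}
Let $M$ be the kernel of an admissible model with finite cokernel. Then there are infinitely many $G$-extensions $K$ such that $\cE_K\cong M$, the completions of $K$ at $S$ are the given $K_v$, and $K/F$ is tame outside $S$.
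\end{theorem}

\begin{proof}
Suppose that $p^c$ kills the cokernel, and put $p^n=p^{c+1}|P|^3$. The groups $(L/p^n)\rtimes P$, for $L$ a $\Lambda$-lattice, have nilpotency class bounded in terms of $n$ and $P$. Fix an even integer $z$ that is large compared with this bound and with $|T|$.

We first enlarge the model to a family with one parameter for each diagonal entry. For each type $g$, choose an index $i_g$ of that type. Add new indices $i$ of type $g$, with
\[
a(e_i)=\epsilon_i:=d\tau_i-d\tau_{i_g},
\]
until there are $z^2$ indices of type $g$. Choose $2z$ distinct new indices $i_1,\dots,i_z,l_1,\dots,l_z$ among them. For parameters $s_{\beta\gamma}\in\Lambda$, with $1\leq\beta,\gamma\leq z$, add $\sum_\gamma s_{\beta\gamma}\epsilon_{l_\gamma}$ to $a(e_{i_\beta})$. Each type has its own parameters, and we continue to write $T$ for the enlarged set of indices.

The old complex $\cU\to\cV$ is a subcomplex of the new one. The quotient is a map
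\[
\bigoplus_{i\text{ new}}\Lambda(g_i-1)\longrightarrow\bigoplus_{i\text{ new}}\Lambda/\Lambda\tr_{g_i}
\]
that is triangular with two diagonal blocks. Both blocks consist of the natural maps, which are injective with cokernel killed by $|P|$. So for all values of the parameters, the new model has kernel $M$ and cokernel killed by $p^c|P|^2$. This bound does not depend on $z$.

Next we change bases. Label the indices of type $g$ by the pairs $(\beta,\gamma)$, with $i_\beta=(\beta,1)$. In $\cL$, replace $e_{(\beta,\gamma)}$ by $e_{(\beta,\gamma)}+e_{(\beta,1)}$ for $\gamma>1$. In $\cD$, apply an automorphism of $\bigoplus_{g_i=g}\Z_p\,d\tau_i$ that preserves the sum of the coordinates and sends $\epsilon_{l_\gamma}$ to
\[
\epsilon^\gamma:=\sum_\beta(-1)^\beta d\tau_{(\beta,\gamma)} .
\]
It exists because both families extend to bases of the sublattice of sum zero. These operations preserve $\partial$, $\cU$, the submodule $\bigoplus_i\Lambda\tr_{g_i}d\tau_i$, and admissibility. We obtain admissible models $a_s$, with the same kernels and cokernels as before, such that
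\[
a_s=a_0\ \text{ on }\bigoplus_v\cD_v,\qquad a_s(e_{(\beta,\gamma)})=a_0(e_{(\beta,\gamma)})+\sum_{\gamma'}s_{\beta\gamma'}\epsilon^{\gamma'} .
\]

Every model $a$ congruent to some $a_s$ modulo $p^n$ has kernel isomorphic to $M$. Indeed, lift multiplication by $p^c|P|^2$ to a $\Delta$-homomorphism $\cV\to\cU$ and sum its conjugates over $G/\Delta$. This gives a $\Lambda$-homomorphism $\kappa$ with $\alpha_s\kappa=p^{n-1}$. Writing $\alpha=\alpha_s+p^n\delta$, we get $\alpha=\alpha_s\circ(1+p\kappa\delta)$, and the second factor is invertible. By Proposition \ref{kernel}, it now suffices to find Koch presentations that carry such a model.

Let $\cG$ be the image of $\varphi=(d,\rho):\cF(T)\to(\cD/p^n)\rtimes G$. By \eqref{fox}, it contains the class of every pair $(w,g)$ with $\partial w=g-1$. The subgroup $N$ is the kernel of the map $\cG\to(X/p^n)\rtimes\Delta$ given by $(w,g)\mapsto(\overline w,gP)$, because this map kills the $\varphi(\tau_i)$ and is injective on $\varphi(\cF_S)$. Put
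\[
\varphi_v(\xi)=(a_0(d\xi),\rho_v(\xi)),\qquad\lambda_i=(a_0(e_i),1),\qquad\Theta=\big\{(a_s(e_i)-a_0(e_i))_{i\in T}\big\}_s\subseteq N^T .
\]
By admissibility, the $\varphi_v$ and $\lambda_i$ satisfy the conditions of Theorem \ref{words}. It remains to verify \eqref{hyp}, and we need only consider $j$ up to the class of $N$.

For distinct $l$ and $l'$ of the same type, we have $\varphi(\tau_l\tau_{l'}^{-1})=d\tau_l-d\tau_{l'}\in\cW/p^n$. Taking the commutator with $(w,g)$ acts on $\cW/p^n$ as $g-1$. So $I^{j-1}(d\tau_l-d\tau_{l'})$ lies in $N_j$, and we call its image in $N_j/N_{j+1}$ the group $D_j(l,l')$. It is generated by the elements
\[
(g_{k_1}-1)\cdots(g_{k_{j-1}}-1)\,\delta\,(d\tau_l-d\tau_{l'}),\qquad\delta\in\Delta .
\]
Each is a difference of two commutators of letters. Since every type occurs often, we can take $k_1,\dots,k_{j-1}$ to be distinct and different from $l$, $l'$ and any given $i$. Hence $D_j(l,l')\subseteq C_j$, and $D_j(l,l')\subseteq C_{j,i}$ whenever $i\notin\{l,l'\}$.

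Now fix $i$ and take any commutator of $j$ letters. Replace its indices, one position at a time, by distinct indices of the same types that are different from $i$. Commutators are multilinear modulo $N_{j+1}$, and $g-1\in I^m$ for $g$ in the $m$-th term of the lower central series of $P$. So replacing $l$ by $l'$ changes the class by an element of $D_j(l,l')$. For any $i'\neq i$ of the same type as $i$, we deduce that
\[
N_j/N_{j+1}=C_j=C_{j,i}+D_j(i,i') .
\]

Finally, let $i=(\beta,\gamma)$, take $s_{\beta\gamma}\in I^{j-1}$, and set all other parameters equal to zero. The resulting element of $\Theta\cap N_j^T$ has component $s_{\beta\gamma}\epsilon^\gamma$ at each index $(\beta,\gamma')$ of that type, and is zero elsewhere. For $\gamma'\neq\gamma$, this component lies in $C_{j,(\beta,\gamma')}$, because $\epsilon^\gamma$ does not involve the index $(\beta,\gamma')$. At $i$, it is congruent to $\pm s_{\beta\gamma}(d\tau_i-d\tau_{i'})$ modulo $C_{j,i}$. This proves \eqref{hyp}.

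Theorem \ref{words} now gives the required Koch presentations. The $q_i$ ramify in $K$ and can avoid any finite set, so we obtain infinitely many fields.
\end{proof}

The last step in the next proof is similar to an algebraic construction of Kataoka and Ozaki \cite[\S3]{KO}.

\begin{proposition}\label{build}
Let $M$ be a Herbrand lattice, and let $f:M\to\cU$ be a $\Lambda$-homomorphism such that $M_\infty\to\cL_\infty$ is injective. Write $f_v:M\to U(K_v)$ for the induced maps. Suppose that
\begin{itemize}
\item[(i)] $\sum_{v\in S}\inv_v\circ f_v$ vanishes on $H^2(G,M)$;
\item[(ii)] there is a $\Lambda$-homomorphism $b:\cL\to\cX$ with $bf=0$, $\overline b=\bar\iota$ on $\bigoplus_v\cD_v$, and $\overline{b(e_i)}\in X^0$ for all $i$.
\end{itemize}
Then $f(M)$ is the kernel of an admissible model with finite cokernel.
\end{proposition}

\begin{proof}
By projectivity, there is a map $a':\cL\to\cD'$ with $\partial a'=\partial$ and $a'(e_i)=0$. Then $a'f$ maps $M$ to $\cW'$. We shift dimensions along $0\to\cW'\to\cD'\to\Lambda\to\Z_p\to0$. By Lemma \ref{local}(ii) and hypothesis (i), the map $a'f$ induces zero on $H^2(G,M)$. By duality for the Tate cohomology of lattices \cite[\S VI.7]{Brown}, the pairing
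\[
\hat H^0(G,\Hom(M,\cW'))\times H^2(G,M)\longrightarrow H^2(G,\cW')
\]
is perfect. So $a'f$ is the trace of a $\Z_p$-linear map. As $f(M)$ is a $\Z_p$-direct summand of $\cL$, it follows that $a'f$ extends to a $\Lambda$-homomorphism $\cL\to\cW'$. Subtracting this from $a'$, we may assume that $a'f=0$. Then $a=(b,a')$ is an admissible model that kills $f(M)$.

By Lemma \ref{euler}, the lattices $\cU/f(M)$ and $\cV$ have the same character. After tensoring with $\Q_p$, the map between their $P$-coinvariants is induced by $\alpha_F:\cU_F\to X$. It is surjective by \eqref{base}, and hence bijective.

By semisimplicity, there is a map $\eta:\cL/f(M)\to I\cW$ that induces an isomorphism between the remaining isotypic components of $\Q_p\otimes(\cU/f(M))$ and $\Q_p\otimes\cV$. For all but finitely many $t\in\Z_p$, the admissible model $a+t\eta$ then induces an injection $\cU/f(M)\to\cV$ with finite cokernel.
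\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Assume (i). By Hilbert's theorem 90, $\mathrm{Ext}^1_\Lambda(\tM/M,\Z_p\otimes K^\times)=0$. So the isomorphism $M\cong\cE_K$ extends to a map $f:\tM\to\Z_p\otimes K^\times$.

Choose many primes that split completely in $K$ and lie outside the support of $f(\tM)$. Since $\tM/M$ is a projective $\Z_p[\Delta]$-module, there is a $\Delta$-homomorphism $\tM/M\to\Z_p\otimes F^\times$ whose composite with the valuations above these primes is injective modulo $p$. After adding it to $f$, the map $\tM/p\to K^\times/p$ is injective. Let $S$ contain $S_0$, the support of $f(\tM)$ and the primes that ramify in $K$. The localizations of $f$ satisfy (a), and they satisfy (b) by the reciprocity law for the Brauer group.

Now assume (ii), and let $\phi:\tM^P\to\cE_{F,S}$ be the map in (a). Add auxiliary primes to $S$ so that $S$ is large and $\phi$ induces an injection $\tM^P/p\to\bigoplus_{v\in S}F_v^\times/p$. At each new prime, take $K_v$ to be the split algebra. Then $U(K_v)$ is coinduced from the $\Delta$-module $U(F_v)$, and $\tM^P$ is a $\Delta$-direct summand of $\tM$. So the localization of $\phi$ extends to a map $f_v:\tM\to U(K_v)$. Conditions (a) and (b) still hold. We take $T=P\setminus\{1\}$.

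By Lemma \ref{local}(i), the $f_v$ lift to a map $f:\tM\to\bigoplus_v\cW_v\subseteq\cL$, and $f(M)\subseteq\cU$. By Lemma \ref{local}(iii), $f$ sends $\tM^P$ to $\bigoplus_vX_v$. By (a) and Artin reciprocity, $\alpha_Ff(\tM^P)$ lies in the kernel of $X\to(\Gamma_S^0)^{\ab}$. By Proposition \ref{koch}(ii), this kernel is $\alpha_F(\bigoplus_v\cP_v^P)$.

So there is a $\Delta$-homomorphism $f':\tM^P\to\bigoplus_v\cP_v^P$ with $\alpha_Ff'=\alpha_Ff$. It extends to a map $\tM\to\bigoplus_v\cP_v$, because $\tM/\tM^P$ is a lattice. Subtracting this from $f$, we may assume that $\alpha_Ff(\tM^P)=0$.

Since $H^1(P,\tM)=0$, we have $(\tM_\infty)^P=(\tM^P)_\infty$. On this submodule, $f:\tM_\infty\to\cL_\infty$ is injective by our choice of $S$. As $P$ is a $p$-group, $f$ is injective on all of $\tM_\infty$. Its image therefore meets $(\cL_\infty)^P$ in $f((\tM^P)_\infty)$.

Extend $\bar\iota$ to $\cL$ by $\bar\iota(e_i)=0$, and regard it as a map $(\cL_\infty)^P\to(\cX_\infty)^P$. It vanishes on the above intersection, so we can extend it by zero on $f(\tM_\infty)$. Since $\cX_\infty$ is injective, it then extends to $\cL_\infty$. This gives a map $b$ as in Proposition \ref{build}, and Theorem \ref{realize} yields (i).
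\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
We first prove (i). Since $\mu_p\not\subset K$, Hilbert's theorem 90 identifies $H^1(P,\cE_K)$ with the group of $P$-invariant principal ideals of $K$ modulo the principal ideals of $F$. Let $\mathfrak a$ represent a class in $\Sha(P,\cE_K)$, and let $J\subseteq P$ be the inertia group of a prime $\mathfrak P$ of $K$. The group $J$ is cyclic, so $\mathfrak a$ is generated by an element of $K^J$. Its valuation at $\mathfrak P$ is therefore divisible by $|J|$. Hence $\mathfrak a$ comes from an ideal of $F$, and taking the class of that ideal embeds $\Sha(P,\cE_K)$ in $A_F$.

For (ii), let $S$ be a large set of auxiliary primes, and let every $K_v$ be split. Then hypothesis (i) of Proposition \ref{build} is automatic. The module $\cU_S:=\bigoplus_v\cU_v$ is induced from $\cU_F$ and is a direct summand of $\bigoplus_v\cD_v$. Since $S$ contains no $p$-adic prime, \eqref{base} gives an exact sequence
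\[
0\longrightarrow\cE_F\longrightarrow\cU_F\longrightarrow X^0\longrightarrow A_F^0\longrightarrow0 .
\]
So the kernel $Z'$ of $(\cU_F)_\infty\to(X^0)_\infty$ is an extension of $A^0_F$ by $(\cE_F)_\infty$.

On the other hand, $H^1(J,M)=(M_\infty)^J/(M^J)_\infty$ for every $J\subseteq P$. Hence
\[
Z:=\bigcap_{g\in P}(M^{g})_\infty\subseteq M_\infty
\]
is an extension of $\Sha(P,M)$ by $(M^P)_\infty$. Both extensions split over $\Delta$, and $M^P\cong\cE_F$ because $M$ is a Herbrand lattice. The hypothesis therefore gives an embedding $Z\to Z'$. We have $Z'\subseteq(\cU_F)_\infty=((\cU_S)_\infty)^P$, and $(\cU_S)_\infty$ is injective. So this embedding is induced by a $\Lambda$-homomorphism $f_S:M\to\cU_S$.

For each $g\neq1$ in $P$, choose a non-empty finite generating family of $\Hom(M/M^g,\Z_p)$. For each member $\psi$ of it, take an index $i$ of type $g$ and put
\[
f_i(m)=\sum_{x\in G}\psi(x^{-1}m)\,x\in\Lambda .
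\]
This map is $\Lambda$-linear. We have $f_i(m)\tr_g=0$ because $\psi$ kills $\tr_gM$, so $f_i(m)\in\Lambda(g-1)$. The common kernel of the $f_i$ on $M_\infty$ is contained in $Z$. Therefore $f=f_S+\sum_if_ie_i$ maps $M$ to $\cU$ and is injective on $M_\infty$. Moreover, $f(M_\infty)$ meets $(\cU_F)_\infty$ inside $Z'$.

Put $\cL'=\cU_S\oplus\bigoplus_i\Lambda e_i$. By injectivity, there is a homomorphism
\[
\cL'_\infty\longrightarrow(\Lambda\otimes_{\Z_p[\Delta]}X^0)_\infty
\]
that is zero on $f(M_\infty)$ and is given by $\alpha_F$ on $(\cU_F)_\infty$. It defines a map $b:\cL'\to\cX$. On a complement of $\cU_S$ in $\bigoplus_v\cD_v$, we let $b$ be any lift of $\bar\iota$. Then $b$ satisfies hypothesis (ii) of Proposition \ref{build}, and Theorem \ref{realize} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{D}}]
Let $M=\Lambda/(\tr_G)\oplus\Lambda^{n-1}$. For every $J\subseteq P$ we have $H^1(J,M)=H^2(J,\Z_p)=\Hom(J,\Q/\Z)$, compatibly with restriction. So $\Sha(P,M)=0$, and Theorem \ref{C}(ii) applies.
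\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Write $G=P\rtimes\Delta$ with $\Delta=\Gal(F_1/\Q)$ and $F_1$ totally real. We will construct an extension $F/k$ with group $\Delta$ such that $k$ has $n$ infinite places, all split in $F$, and $\Sha(P,M)$ embeds in $A_F^0$. Theorem \ref{C}(ii) then applies. (If $P=1$, we simply take $K=F$.) Choose $m$ such that $\Sha(P,M)$ embeds in $(\Z/p^m)[\Delta]^m$.

The integers $p$ and $(p+1)/2$ are coprime and $n\geq(p-1)^2/2$. So we can write $n=pr+\frac{p+1}{2}r'$ with $r,r'\geq0$. Choose a totally real field $k_0$ of degree $r+r'$ that is unramified at $p$ and linearly disjoint from $F_1$. Choose a quadratic extension $k_1/k_0$, unramified at $p$ and not contained in $k_0F_1(\mu_p)$, in which exactly $r'$ real places become complex. Then $F_0=k_1F_1$ has group $\Delta\times C$ over $k_0$, where $|C|=2$, and $\mu_p\not\subset F_0$.

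Let $B=(\Z[\zeta_p]/p^m)[\Delta]^m$ and $N=B\rtimes\langle\zeta_p\rangle$. Let $C$ act on $N$ by complex conjugation, and let $\Delta$ act by multiplication on $B$ and trivially on $\langle\zeta_p\rangle$. The elements of $N\setminus B$ have order $p$ and generate $N$.

We apply Theorem \ref{words} to $F_0/k_0$ and $\cG=N\rtimes(\Delta\times C)$, with $S$ a large set of auxiliary primes. Let $\varphi$ be the projection onto $\Delta\times C$ on $\cF_S$. Let the $\varphi(\tau_i)$ run through $N\setminus B$, each value being taken more often than the class of $N$. Then $C_{j,i}=N_j/N_{j+1}$ for all $i$ and $j$, so we can take $\Theta=1$, $\varphi_v=\varphi\iota_v$ and $\lambda_i=1$. By Proposition \ref{koch}(ii), $\varphi$ defines an extension $L/k_0$ with group $\cG$. The extension $L/F_0$ is ramified only above the $q_i$, and its inertia groups meet $B$ trivially. So $L/L^B$ is unramified.

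The group of $L^B/k_0$ is the product of $\Delta$ and a dihedral group of order $2p$. Put $F=(L^B)^C$ and $k=F^\Delta$. Then $[k:k_0]=p$ and $F=kF_1$. The field $k$ has $pr+\frac{p+1}{2}r'=n$ infinite places, and they all split in $F$. We have $\mu_p\not\subset F$, because $L/F_0$ is a $p$-extension. The ramification indices of $p$ in $F$ divide $|\Delta|$, so $A_F^0=A_F$.

Finally, $A_F=(A_{L^B})^C$ surjects onto $B^C$, which is free of rank at least $m$ over $(\Z/p^m)[\Delta]$. Since $\Z_p[\Delta]$ is a product of matrix rings over discrete valuation rings, every quotient of $A_F$ is isomorphic to a submodule of $A_F$. Hence $\Sha(P,M)$ embeds in $A_F^0$.
\end{proof}

\begin{remark}\label{small}
The proof covers every positive $n$ of the form $pr+\frac{p+1}{2}r'$. The remaining values of $n$ lead to a problem on class groups.

Let $p\geq5$, $J=(\Z/p)^2$ and $G=J^m$. The augmentation ideal $I_J$ of $\Z_p[J]$ has $H^1(J,I_J)=\Z/p^2$ and $\Sha(J,I_J)\cong\Z/p$. Inflate $I_J$ along each of the $m$ projections $G\to J$, and complete the direct sum of these lattices to a lattice $M$ with $n=1$. Then $\Sha(G,M)$ contains $(\Z/p)^m$.

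If $M\cong\cE_K$, then $k$ is $\Q$ or an imaginary quadratic field. The proof of Theorem \ref{C}(i) applies at every prime not above $p$, and each of the at most two primes above $p$ imposes one further linear condition. So $A_k$ has rank at least $m-2$. Thus Theorem \ref{A} for $n=1$ would imply that the $p$-class ranks of imaginary quadratic fields are unbounded. The Cohen--Lenstra heuristics predict this, but as far as we know it is open.
\end{remark}

\end{document}
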